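\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title{\bf Height Processes of Galton--Watson Trees\\ in Varying and Random Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
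\tableofcontents

\section*{Introduction}

This paper is about the scaling limits of Galton--Watson trees whose offspring distribution changes from one generation to the next. We extend the invariance principle of Duquesne and Le Gall \cite{DLG} to such trees: whenever the generation sizes have a scaling limit, the height processes converge in the Skorokhod space if and only if an extinction condition holds. Nothing is assumed about moments or criticality, and the limiting branching process may have fixed times of discontinuity. We then apply this theorem to trees in random environment.

The first subsection below recalls the homogeneous result and its known extensions. The other three describe our results and the method.

\subsection{Galton--Watson forests}

The {\bf height process} $(h_n,n\ge0)$ of a sequence of rooted ordered trees lists the generations of the vertices in depth-first order, one tree after another. For each $p\ge1$, let $h^p$ be the height process of independent Galton--Watson trees with a critical or subcritical offspring distribution $\mu_p$. Let $Y^p_a$ be $p^{-1}$ times the size of generation $[\gamma_pa]$ in the first $p$ trees, where $\gamma_p\uparrow\infty$. Theorem 2.3.1 of \cite{DLG} reads as follows. If $Y^p$ converges in the Skorokhod space to a continuous-state branching process whose mechanism satisfies $\int^\infty d\lambda/\psi(\lambda)<\infty$, and if
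\begin{equation}\label{E0}
\liminf_{p\to\infty}P[Y^p_\delta=0]>0\qquad\text{for every }\delta>0,
\end{equation}
then $(\gamma_p^{-1}h^p_{[p\gamma_pt]},t\ge0)$ converges in distribution to a continuous process, the $\psi$-height process. See He and Luan \cite{HL} for supercritical trees cut at a fixed height, and Duquesne and Winkel \cite{DW} for a recent invariance principle for L\'evy forests.

The proof in \cite{DLG} expresses $h^p$ as a functional of a random walk. In a {\bf varying environment}, where individuals of generation $k$ reproduce according to a law $\mu_{p,k}$, this walk no longer has independent increments. The limits of the generation sizes are nevertheless well understood, by the work of Kurtz \cite{Ku}, Bansaye and Simatos \cite{BS} and Fang and Li \cite{FL}.

Two papers on the trees themselves are close to ours. Conchon-Kerjan, Kious and Mailler \cite{CKM} proved that the height process converges to reflected Brownian motion when every offspring distribution has mean one and finite variance, under five conditions on the environment. Blanc-Renaudie and Kammerer \cite{BK} obtained limits of trees with prescribed degrees and heights, viewed as measured metric spaces, and applied them to Galton--Watson trees in varying environment by means of \cite{BS}. Their result allows large degrees. Its Gromov--Hausdorff--Prokhorov form uses a sufficient tightness condition which, as they point out, is not optimal. We also mention Boenkost, Foutel-Rodier and Schertzer \cite{BFS}, who treat the genealogy of a single generation under a second moment assumption, and Li, Wang and Zheng \cite{LWZ}, who treat the height process of Cannings trees in the Brownian regime.

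\subsection{The invariance principle}

We divide heights by $\gamma_p$, the size of generation $k$ by a weight $w_p(k)$, and the exploration time by $n_p$. The reader may first think of the case $w_p(k)=p$, $n_p=p\gamma_p$. Our standing assumptions (Section \ref{sec:ass}) say that the rescaled generation sizes converge in distribution and that the weights have a limiting profile $m(da)$. The limiting branching process is then described by functions $u_{a,b}$: started from $x$ at level $a$, its value at level $b$ has Laplace transform $\exp(-xu_{a,b}(\lambda))$.

The trees may be infinite, so we cut them at generation $[\gamma_pA]$. Let $H^p_t=\gamma_p^{-1}h^p_{[n_pt]}$. Our main result, Theorem \ref{main}, states that $H^p$ converges in distribution in the Skorokhod space if and only if
\[
\limsup_{p\to\infty}\ w_p([\gamma_pa])\,P\big[\text{an individual of generation $[\gamma_pa]$ has descendants at $[\gamma_pb]$}\big]<\infty
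\]
for all levels $a<b$ outside a countable set. In a constant environment this is condition (\ref{E0}). The limit $H$ is continuous and its law depends only on $(u,m)$. The convergence extends to contour processes and to trees conditioned to be large (Corollary \ref{contour}). The cut can be removed when the limiting branching process dies out (Corollary \ref{uncut}).

We also describe what happens without the extinction condition. By Theorem \ref{measure}, $H^p$ converges in distribution in $L^1_{\rm loc}$ if and only if $u_{a,b}(\lambda)=o(\lambda)$ as $\lambda\to\infty$, for all $a<b$. By Theorem \ref{continuity}, the limit has a continuous version if and only if $u_{a,b}(\infty)<\infty$ for all $a<b$. These two conditions replace the infinite variation assumption and the integral test $\int^\infty d\lambda/\psi(\lambda)<\infty$ of the homogeneous theory.

\subsection{Local times and flows}

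Our proofs do not use the random walk. Instead we record, at each step of the exploration, how many vertices of each generation have been visited. Up to the contribution of one individual, the visited vertices of a generation are the descendants of the visited vertices of any earlier generation. In the limit, the local time profile is therefore a path of a flow of subordinators. Two such paths cannot cross, so the profile at time $t$ is identified by its integral, which is $t$. Tightness follows from a first moment bound: the height process cannot cross an interval without accumulating local time inside it.

The ingredients have a history. The description of continuous genealogies by flows of subordinators is due to Bertoin and Le Gall \cite{BLG}. The idea of building a process from non-crossing local time profiles ordered by their area is due to T\'oth and Werner \cite{TW}. For self-interacting nearest-neighbour walks, functional limit theorems were deduced from joint Ray--Knight theorems by Kosygina and Peterson \cite{KP} and by Kosygina, Mar\^ech\'e, Mountford and Peterson \cite{KMMP}. We follow the same general plan, with profiles that have jumps and with an assumption that bears on one profile only.

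\subsection{Random environments}

Section \ref{sec:app} gives conditions that can be read off the offspring distributions. Corollary \ref{ckm} shows that two of the five conditions of \cite{CKM} are not needed for the convergence of the height process. Theorem \ref{random} treats i.i.d.\ environments in which the logarithm of the mean population size converges to a L\'evy process $W$. The limit is a continuous height process for the continuous-state branching process in the L\'evy environment $W$, a process studied in \cite{HLX,PP}. For a quadratic mechanism and a Brownian environment it is Brox's diffusion \cite{Brox} with reflection.

Finally, Corollary \ref{stable} proves convergence to the stable height process for i.i.d.\ environments with mean one and infinite variance, a case that is mentioned but not pursued in \cite{BK}.

\section{Preliminaries}

\subsection{Discrete forests}

An environment is a sequence $(\mu_k,k\ge0)$ of probability measures on $\Z_+$ with $\mu_k(0)<1$. Let $\xi_{k,i}$, $k\ge0$, $i\ge1$, be independent, with $\xi_{k,i}$ of law $\mu_k$. The associated forest has vertices $(k,i)$, and the children of $(k,i)$ are the vertices $(k+1,j)$ with
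\[
\xi_{k,1}+\dots+\xi_{k,i-1}<j\le\xi_{k,1}+\dots+\xi_{k,i}.
\]
The trees rooted at $(0,1),(0,2),\dots$ are i.i.d. For $k\le l$, let $Z_{k,l}(i)$ be the number of descendants of $(k,1),\dots,(k,i)$ in generation $l$, and set $q_{k,l}=P[Z_{k,l}(1)>0]$. Then $Z_{k,l}$ is a nondecreasing random walk which depends only on the variables $\xi_{j,i}$ with $k\le j<l$. Moreover $Z_{j,l}=Z_{k,l}\circ Z_{j,k}$ for $j\le k\le l$.

To cut the forest at generation $K$ is to delete all later generations. Let $\mathsf v_0,\mathsf v_1,\dots$ be the remaining vertices in depth-first order, let $h_n$ be the generation of $\mathsf v_n$, and set
\[
\Lambda_n(k)=\#\{j<n:h_j=k\}.
\]
Each generation is visited from left to right, and the strict descendants of a vertex are visited immediately after it. Hence
\begin{equation}\label{sandwich}
Z_{k,l}\big((\Lambda_n(k)-1)^+\big)\le\Lambda_n(l)\le Z_{k,l}\big(\Lambda_n(k)\big),\qquad k\le l\le K.
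\end{equation}

\subsection{Basic assumptions}\label{sec:ass}

For each $p\ge1$ we are given an environment $(\mu_{p,k},k\ge0)$, positive numbers $w_p(k)$ and $n_p$, and a positive integer $\gamma_p$, with $\gamma_p\to\infty$. We put $k_p(a)=[\gamma_pa]$ and $w^p_a=w_p(k_p(a))$. We fix $A\in(0,\infty)$ and, unless otherwise stated, the $p$-th forest is cut at generation $k_p(A)$. A superscript $p$ refers to this forest. For $0\le a\le b\le A$, define
\[
S^p_{a,b}(x)=\frac{Z^p_{k_p(a),k_p(b)}([xw^p_a])}{w^p_b},\qquad
L^p_t(a)=\frac{\Lambda^p_{[n_pt]}(k_p(a))}{w^p_a},\qquad
H^p_t=\frac{h^p_{[n_pt]}}{\gamma_p},
\]
and
\[
Y^p_a=S^p_{0,a}(1),\qquad v^p_{a,b}=w^p_a\,q^p_{k_p(a),k_p(b)},\qquad
m_p=\frac1{n_p}\sum_{k=0}^{k_p(A)}w_p(k)\,\delta_{k/\gamma_p}.
\]
The following assumptions are in force in Sections 1 to 4.

\begin{description}
\item[(H1)] We have $\min_{a\le A}w^p_a\to\infty$, and $m_p$ converges weakly to a finite measure $m$ which has no atoms and has support $[0,A]$.
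\item[(H2)] There is a set $G\subset[0,A)$, containing $0$ and with at most countable complement, with the following property. For each $a\in G$ there is a finite random variable $Y_a$, with $P[Y_a>0]>0$, such that $Y^p_{a_p}\to Y_a$ in distribution whenever $a_p\to a$.
\item[(H3)] The variables $\sup_{a\le A}Y^p_a$ are tight.
\end{description}

\begin{remarks}
(a) If $w_p(k)=p$ and $n_p=p\gamma_p$, then (H1) holds and $m$ is Lebesgue measure.

(b) Suppose that $Y^p$, defined on $\R_+$ from the uncut forest, converges in distribution in the Skorokhod space $\D=\D(\R_+,\R)$ to a process $Y$ with $P[Y_a>0]>0$ for all $a$. Then (H2) and (H3) hold, $G$ being the set of levels that are not fixed discontinuities of $Y$. This covers the limit theorem of \cite{BS} when there is neither explosion nor bottleneck.

(c) The assumptions pass to subsequences, and (H1) implies $\gamma_p/n_p\to0$.
\end{remarks}

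\subsection{The flow of subordinators}

Set $u^p_{a,b}(\lambda)=-w^p_a\log E[\exp(-\lambda Z^p_{k_p(a),k_p(b)}(1)/w^p_b)]$. This function of $\lambda\geq0$ is concave, increasing and zero at the origin, and $u^p_{a,c}=u^p_{a,b}\circ u^p_{b,c}$.

\begin{lemma}\label{exponent}
Let $a_p\le b_p$, with $a_p\to a\in G$ and $b_p\to b\in G$. Then $u^p_{a_p,b_p}$ converges pointwise to the Laplace exponent $u_{a,b}$ of a nonzero subordinator without killing, and $S^p_{a_p,b_p}$ converges in distribution in $\D$ to this subordinator. The function $u_{a,b}$ depends only on $a$ and $b$, and $u_{a,a}(\lambda)=\lambda$.
\end{lemma}

\begin{proof}
By (H2), $u^p_{0,a_p}(\lambda)$ converges locally uniformly to $u_{0,a}(\lambda)=-\log E[e^{-\lambda Y_a}]$, which is continuous and strictly increasing. The same holds with $b$ in place of $a$. Choose $\lambda_0>0$ with $u_{0,b}(\lambda_0)<u_{0,a}(1)$. The composition rule gives $u^p_{a_p,b_p}(\lambda_0)\le1$ for large $p$. By concavity, the sequence $u^p_{a_p,b_p}(\lambda)$ is bounded for every $\lambda$. Each of its limit points $\ell$ satisfies $u_{0,a}(\ell)=u_{0,b}(\lambda)$. So it converges to $u_{a,b}(\lambda)=u_{0,a}^{-1}(u_{0,b}(\lambda))$, which is positive for $\lambda>0$ and tends to $0$ with $\lambda$. Thus $S^p_{a_p,b_p}(1)$ converges in distribution to a finite variable. For rescaled random walks this implies convergence in $\D$ \cite[Theorem 16.14]{Ka}.
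\end{proof}

It follows that $u_{a,c}=u_{a,b}\circ u_{b,c}$ and that $u_{a,b}(\lambda)$ is continuous in $a,b\in G$. We write
\[
d_{a,b}=\lim_{\lambda\to\infty}\frac{u_{a,b}(\lambda)}{\lambda},\qquad v_{a,b}=\lim_{\lambda\to\infty}u_{a,b}(\lambda).
\]
Thus $d_{a,b}$ is the drift of the subordinator. The subordinator is compound Poisson if $v_{a,b}<\infty$, and strictly increasing otherwise.

A {\bf $u$-flow} is a family $(S_{a,b};\,a<b\text{ in }G)$ of subordinators with exponents $u_{a,b}$, such that $S_{a_0,a_1},\dots,S_{a_{n-1},a_n}$ are independent whenever $a_0<\dots<a_n$, and such that for all fixed $a<b<c$ and $x\geq0$,
\begin{equation}\label{compo}
S_{a,c}(x)=S_{b,c}(S_{a,b}(x))\qquad\text{a.s.}
\end{equation}
These properties determine the law of any finite subfamily. By convention $S_{a,b}(0-)=0$.

For a family indexed by levels, convergence in distribution will mean joint convergence of every finite subfamily. In this sense, {\it $(S^p_{a,b})$ converges to a $u$-flow}. Indeed, tightness follows from Lemma \ref{exponent} and independence passes to the limit. The identity $S^p_{a,c}=S^p_{b,c}\circ S^p_{a,b}$ yields (\ref{compo}), because $S_{b,c}$ is a.s.\ continuous at the independent point $S_{a,b}(x)$.

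\section{The convergence of local times}

We begin by describing the limit of the processes $L^p(a)$.

\begin{definition}\label{system}
A {\bf system of local times} for $(u,m)$ consists of a $u$-flow $S$ and a jointly measurable field $(L_t(a);\,t\ge0,a\in G)$ with the following properties.
\begin{description}
\item[(L1)] Each process $L(a)$ is continuous, nondecreasing and starts from $0$. The map $a\mapsto L(a)$ is continuous in probability, for locally uniform convergence. For each $t$ there is a finite random variable $M_t$ such that $L_t(a)\le M_t$ a.s., for every $a$.
\item[(L2)] For $a<b$ in $G$, a.s.\ for all $t$, $\ S_{a,b}(L_t(a)-)\le L_t(b)\le S_{a,b}(L_t(a))$.
\item[(L3)] A.s.\ for all $t$, $\ \int L_t(a)\,m(da)=t$.
\end{description}
\end{definition}

Let $\cM$ be the set of measures on $\R_+\times[0,A]$ whose first marginal is Lebesgue measure. It is compact for the vague topology, which is generated by the integrals of the functions $1_{[0,t]}(s)f(a)$ with $f$ continuous. Consider the random elements of $\cM$ given by
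\[
\cO^p(dt\,da)=dt\,\delta_{H^p_t}(da),\qquad \cO(dt\,da)=m(da)\,d_tL_t(a).
\]

\begin{theorem}\label{local}
There exists a system of local times $(S,L)$ for $(u,m)$. It is unique in law, each $L(a)$ is a measurable function of $S$, and $L_\infty(a)=\infty$ a.s. Moreover $(S^p,L^p,\cO^p)$ converges in distribution to $(S,L,\cO)$.
\end{theorem}

We need two lemmas. Fix a time horizon $T>0$, write $\|\cdot\|$ for the supremum norm on $[0,T]$, and set $M^p=\sup_{a\le A}L^p_T(a)$. Let
\[
\tau^p_x=\int S^p_{0,a}(x)\,m_p(da),
\]
so that $n_p\tau^p_x$ is the number of vertices in the first $[xw^p_0]$ trees. Then
\begin{equation}\label{discreteRK}
L^p_{\tau^p_x}(a)=S^p_{0,a}(x),\qquad 0\le a\le A.
\end{equation}

\begin{lemma}\label{bounds}
For each $x$ the variables $\tau^p_x$ are tight, and
\begin{equation}\label{taularge}
\lim_{x\to\infty}\limsup_{p\to\infty}P[\tau^p_x\le T]=0.
\end{equation}
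The variables $M^p$ are tight.
\end{lemma}

\begin{proof}
For large $p$, the variable $\sup_aS^p_{0,a}(x)$ is at most a sum of $2\lceil x\rceil$ copies of $\sup_aY^p_a$. By (H3) it is tight, and so is $\tau^p_x$.

Since $Y_0=1$, (H2) provides $\eta\in(0,A)$ such that $E[Y^p_a\wedge1]\ge1/2$ for all $a\le\eta$ and all large $p$. The $m_p$-average of $Y^p_a\wedge1$ over $[0,\eta]$ then exceeds $1/4$ with probability at least $1/4$. Hence $P[\tau^p_1\ge m([0,\eta])/5]\ge1/4$ for large $p$. As $\tau^p_x$ dominates a sum of $[x]$ independent copies of $\tau^p_1$, we get (\ref{taularge}). Finally, (\ref{discreteRK}) shows that $M^p\le\sup_aS^p_{0,a}(x)$ on $\{\tau^p_x>T\}$.
\end{proof}

From now on, $D$ denotes a countable dense subset of $G$ containing $0$. For $r\ge1$ we fix a step function $\kappa_r:[0,A]\to D$ with $|\kappa_r(a)-a|\le1/r$ for all $a$. We also set $\Delta_p(a,c)=E[1\wedge\|L^p(a)-L^p(c)\|]$.

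\begin{lemma}\label{levels}
For every $a\in G$,
\begin{equation}\label{equi}
\lim_{\eta\to0}\ \limsup_{p\to\infty}\ \sup_{|c-a|\le\eta}\Delta_p(a,c)=0,
\end{equation}
and the processes $L^p(a)$ are tight in $\D$ with continuous limit points. Furthermore, for every $\eps>0$,
\begin{equation}\label{riemann}
\lim_{r\to\infty}\limsup_{p\to\infty}P\Big[\int\|L^p(a)-L^p(\kappa_r(a))\|\,m_p(da)>\eps\Big]=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $b_p\le c_p$ both tend to $a$. By (\ref{sandwich}),
\[
\|L^p(c_p)-L^p(b_p)\|\le\sup_{x\le M^p}|S^p_{b_p,c_p}(x)-x|+1/w^p_{b_p}.
\]
The right side tends to $0$ in probability by Lemmas \ref{exponent} and \ref{bounds}. This proves (\ref{equi}).

Next let $I=[a,a+\eta]\subset[0,A]$ and $\bar L^p_t=m_p(I)^{-1}\int_IL^p_t(c)\,m_p(dc)$. The quantity $n_pm_p(I)\bar L^p_t$ counts the vertices with rescaled height in $I$ among the first $[n_pt]$. Therefore
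\[
0\le\bar L^p_{t'}-\bar L^p_t\le(t'-t+1/n_p)/m_p(I),\qquad t\le t',
\]
where $m_p(I)\to m(I)>0$. On the other hand, for $R\ge1$,
\[
E\big[1_{\{M^p\le R\}}\|\bar L^p-L^p(a)\|\big]\le R\sup_{c\in I}\Delta_p(a,c).
\]
Taking $R$ large and then $\eta$ small, we obtain the assertion about tightness.

For the same reason, (\ref{riemann}) will follow if $\limsup_p\int\Delta_p(a,\kappa_r(a))\,m_p(da)$ tends to $0$ as $r\to\infty$. Let $\delta>0$ and choose a compact set $K\subset G$ with $m([0,A]\setminus K)\le\delta$. By (\ref{equi}), $K$ is covered by finitely many open sets $U$ such that $\limsup_p\sup_{c,c'\in U}\Delta_p(c,c')\le\delta$. If $V$ is a small enough open neighbourhood of $K$ and $r$ is large, then for every $a\in V$ one of these sets contains both $a$ and $\kappa_r(a)$. Since $\limsup_pm_p([0,A]\setminus V)\le\delta$, the upper limit in question is at most $\delta\,m([0,A])+\delta$.
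\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
{\it First step.} Call a family $(S,L)$ indexed by levels in $D$ admissible if $S$ is a $u$-flow on $D$, the processes $L(a)$ are continuous and nonnegative, (L2) holds on $D$, and for every $t$,
\begin{equation}\label{area}
\int L_t(\kappa_r(a))\,m(da)\longrightarrow t\qquad\text{in probability as }r\to\infty.
\end{equation}
We claim that all admissible families have the same law, and that $L$ is a function of $S$.

Take two admissible families. Their flows have the same law on a Polish space. We may thus realize them as $(S,L)$ and $(S,L')$, with $L$ and $L'$ conditionally independent given $S$. Let $t<t'$ and $a\in D$, and argue on the event $\{L_t(a)>L'_{t'}(a)\}$. For $b>a$ in $D$, (L2) gives
\[
L_t(b)\ge S_{a,b}(L_t(a)-)\ge S_{a,b}(L'_{t'}(a))\ge L'_{t'}(b).
\]
For $b<a$, the inequality $L_t(b)<L'_{t'}(b)$ would imply $L_t(a)\le L'_{t'}(a)$ in the same way. So $L_t\ge L'_{t'}$ on the whole of $D$. By (\ref{area}) and $t<t'$, our event has probability zero. Letting $t'\downarrow t$ and exchanging the roles of $L$ and $L'$, we get $L=L'$ a.s. This proves both claims.

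\smallskip
{\it Second step.} By Lemmas \ref{exponent} and \ref{levels}, the restrictions of $(S^p,L^p)$ to $D$ are tight. Let $(S,L)$ be a limit point. Then $S$ is a $u$-flow, and each $L(a)$ is continuous and nondecreasing. Property (L2) follows from (\ref{sandwich}), by Skorokhod's representation and the convergence of $S^p_{a,b}$ at continuity points of $S_{a,b}$.

For a continuous function $f$ on $[0,A]$, the definitions give
\begin{equation}\label{occup}
\int_0^{[n_pt]/n_p}f(H^p_s)\,ds=\int f(a)L^p_t(a)\,m_p(da).
\end{equation}
By (\ref{riemann}), the right side is close in probability to $\int f(a)L^p_t(\kappa_r(a))\,m_p(da)$ when $r$ is large. This integral is a finite linear combination of local times, and its coefficients converge because $m$ has no atoms. Along our subsequence it converges, jointly with $(S^p,L^p)$, to $\int f(a)L_t(\kappa_r(a))\,m(da)$. The case $f=1$ gives (\ref{area}). Thus every limit point is admissible, and the whole sequence converges on $D$.

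\smallskip
{\it Third step.} The limits obtained for different sets $D$ are consistent, so they define a family $(S,L)$ indexed by $G$. By (\ref{equi}), the map $a\mapsto L(a)$ is continuous in probability, and we choose a jointly measurable modification. The variable $M_t=\sup_{a\in D}L_t(a)$ is finite by Lemma \ref{bounds}. Hence (L1) holds.

For any field satisfying (L1), dominated convergence on the events $\{M_t\le R\}$ shows that
\begin{equation}\label{riemann2}
\int|L_t(\kappa_r(a))-L_t(a)|\,m(da)\longrightarrow0\qquad\text{in probability.}
\end{equation}
Under (L1), properties (L3) and (\ref{area}) are therefore equivalent (consider rational $t$ and use monotonicity). So $(S,L)$ is a system of local times. Conversely, the restriction to $D$ of any system of local times is admissible, which gives uniqueness. The approximation of (\ref{occup}) in the second step and (\ref{riemann2}) give the joint convergence of $\cO^p$ to $\cO$.

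Finally, (\ref{discreteRK}) implies $P[L_t(a)\ge y]\ge\limsup_pP[\tau^p_x\le t,\ S^p_{0,a}(x)\ge y]$. The right side is close to $1$ if we choose first $x$ and then $t$ large. Hence $L_\infty(a)=\infty$.
\end{proof}

We record three consequences. Let $\tau^a_x=\inf\{t:L_t(a)>x\}$. Since $S_{a,b}$ has no fixed discontinuities, (L2) gives the Ray--Knight identity
\begin{equation}\label{RK}
L_{\tau^a_x}(b)=S_{a,b}(x)\qquad\text{a.s., for $a<b$ in $G$ and $x\ge0$.}
\end{equation}
Next, (L1) shows that for $a\in G$,
\begin{equation}\label{approx}
L_t(a)=\lim_{\eta\downarrow0}\frac{\cO([0,t]\times[a,a+\eta])}{m([a,a+\eta])}\qquad\text{in probability.}
\end{equation}
Lastly, a.s.\ for all relatively open intervals $I\subset\R_+$ and $U\subset[0,A]$,
\begin{equation}\label{support}
\cO(I\times U)=0\quad\Longleftrightarrow\quad L(c)\text{ is constant on $I$ for every }c\in D\cap U.
\end{equation}
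It suffices to check this for a countable basis of intervals. The direct implication then follows from (\ref{approx}), and the converse from continuity in probability and Fubini's theorem.

\section{The height process}

\subsection{The construction of the height process}

The measure $\cO$ need not be the occupation measure of a function. For instance, if $\mu_{p,k}=\delta_1$ for all $k$ and $w_p(k)=p$, it is a product measure. We now determine when it is one.

Let $\LL$ be the space of classes of measurable functions $\varphi:\R_+\to[0,A]$, with the topology of $L^1_{\rm loc}$.

\begin{theorem}\label{measure}
The processes $H^p$ converge in distribution in $\LL$ if and only if $d_{a,b}=0$ for all $a<b$ in $G$. In that case the convergence is joint with that of Theorem \ref{local}, and the limit $H$ is determined by
\begin{equation}\label{defH}
dt\,\delta_{H_t}(da)=m(da)\,d_tL_t(a).
\end{equation}
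\end{theorem}

We call $H$ the {\bf $(u,m)$-height process}. By (\ref{approx}), $L$ is its family of local times with respect to $m$, and (\ref{RK}) is its Ray--Knight theorem.

\begin{remark}
In a constant environment, \cite[Theorem 2.2.1]{DLG} gives convergence of finite-dimensional marginals without assuming (\ref{E0}). In our setting we obtain convergence at fixed times only under the extinction condition of Section \ref{sec:func}.
\end{remark}

\begin{proof}
The map $\varphi\mapsto dt\,\delta_{\varphi(t)}(da)$ is a homeomorphism from $\LL$ onto its image in $\cM$. Indeed, convergence of the images implies weak convergence in every $L^2([0,T])$ together with convergence of the norms. By Theorem \ref{local}, it therefore suffices to show that $\cO$ is a.s.\ carried by the graph of a function if and only if all the drifts vanish.

Suppose that they vanish. Fix $a\in D\setminus\{0\}$ and consider the countable random set
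\[
F_a=\{S_{c,a}(x):\ c\in D,\ c<a,\ x\in\Q_+\}.
\]
Let $B_a$ be the union of the open intervals on which $L(a)$ is constant with a value outside $F_a$. Let $I$ be such an interval, and let $c\in D$ with $c<a$. If $L(c)$ were not constant on $I$, it would take a rational value $x$ at some $s\in I$. As $S_{c,a}$ is a.s.\ continuous at all rationals, (L2) would give $L_s(a)=S_{c,a}(x)\in F_a$, which is excluded. By (\ref{support}) we conclude that
\begin{equation}\label{below}
\cO(B_a\times[0,a))=0\qquad\text{a.s.}
\end{equation}

Now let $b\in G$ with $b>a$. The subordinator $S_{a,b}$ is nonzero and has no drift, so almost every $y>0$ lies in one of its gaps $(S_{a,b}(x-),S_{a,b}(x))$. The image of $d_tL_t(b)$ under $t\mapsto L_t(b)$ is Lebesgue measure. So for $d_tL_t(b)$-almost every $t$, the value $L_t(b)$ lies in such a gap. For $s$ near $t$, $L_s(b)$ lies in the same gap, and (L2) forces $L_s(a)=x$. By independence, a.s.\ no jump time of $S_{a,b}$ belongs to $F_a$. Hence $t\in B_a$. We have shown that $d_tL_t(b)$ is a.s.\ carried by $B_a$, and Fubini's theorem gives
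\begin{equation}\label{above}
\cO(B_a^c\times(a,A])=0\qquad\text{a.s.}
\end{equation}
Write $\cO=dt\,\nu_t(da)$. By (\ref{below}) and (\ref{above}), for almost every $t$ we have $\nu_t([0,a))\,\nu_t((a,A])=0$ for all $a\in D$. So $\nu_t$ is a Dirac mass.

Conversely, suppose that $d_{a,b}>0$ for some $a<b$, and let $c\in G\cap(a,b)$. Concavity gives $u_{a,b}(\lambda)\le u_{a,c}(\lambda u_{c,b}(1))$ for $\lambda\ge1$, so $d_{a,c}>0$. If $L_t(a)<L_{t'}(a)$, then by (L2),
\[
L_{t'}(c)-L_t(c)\ge S_{a,c}(L_{t'}(a)-)-S_{a,c}(L_t(a))\ge d_{a,c}\,(L_{t'}(a)-L_t(a)).
\]
Thus $\cO$ dominates the nonzero product measure $d_tL_t(a)\otimes1_{(a,b)}(c)\,d_{a,c}\,m(dc)$. Since $m$ has no atoms, this product measure gives no mass to any graph.
\end{proof}

\subsection{A criterion for continuity}

The next result is the analogue of \cite[Theorem 1.4.3]{DLG}. Its condition implies that all the drifts vanish.

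\begin{theorem}\label{continuity}
There is a continuous process $H$ satisfying {\rm(\ref{defH})} if and only if $v_{a,b}<\infty$ for all $a<b$ in $G$.
\end{theorem}

\begin{proof}
The set $\supp\cO$ is closed and projects onto $\R_+$, and a function with values in $[0,A]$ is continuous if and only if its graph is closed. So we must decide whether $\supp\cO$ contains two points with the same time coordinate.

Suppose that $v_{a,b}=\infty$, and choose $D$ containing $a$ and $b$. As $S_{a,b}$ is strictly increasing, (L2) shows that $L_t(a)<L_{t'}(a)$ implies $L_t(b)<L_{t'}(b)$. By (\ref{support}), both $(t,a)$ and $(t,b)$ belong to $\supp\cO$ for every $t$ in the nonempty support of $d_tL_t(a)$.

Suppose now that all the $S_{a,b}$ are compound Poisson. The range $R_{a,b}$ of $S_{a,b}$ is then closed and countable. By independence, a.s.\ for all $a<b<c$ in $D$, the set $R_{a,b}$ contains no jump time of $S_{b,c}$. We may also assume that, for levels in $D$, all the subordinators are continuous at rational points and (\ref{compo}) holds for rational $x$. Assume that $(t,y)$ and $(t,y')$ belong to $\supp\cO$ with $y<y'$, and pick $a,b,c\in D$ with $y<a<b<c<y'$.

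Let $I$ be a relatively open interval containing $t$. By (\ref{support}), there is $a'<a$ in $D$ such that $L(a')$ is not constant on $I$. So $x=L_s(a')$ is rational for some $s\in I$, and
\[
L_s(b)=S_{a',b}(x)=S_{a,b}(S_{a',a}(x))\in R_{a,b}.
\]
Letting $I$ shrink to $t$, we get $L_t(b)\in R_{a,b}$. Hence $L_t(b)$ is not a jump time of $S_{b,c}$.

We can therefore find rationals $0\le x<x'$ with $S_{b,c}(x)=S_{b,c}(x')$, and a relatively open interval $I\ni t$ on which $L(b)$ stays in $[x,x']$. For every $c'>c$ in $D$, (\ref{compo}) gives $S_{b,c'}(x)=S_{b,c'}(x')$, so $L(c')$ is constant on $I$ by (L2). By (\ref{support}), $\cO(I\times(c,A])=0$. This contradicts $(t,y')\in\supp\cO$.
\end{proof}

\section{The functional convergence}\label{sec:func}

\subsection{The main theorem}

The extinction condition is
\begin{equation}\tag{E}\label{E}
\limsup_{p\to\infty}v^p_{a,b}<\infty\qquad\text{for all }a<b\text{ in }G.
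\end{equation}
Since $P[S^p_{a,b}(1)=0]=(1-v^p_{a,b}/w^p_a)^{[w^p_a]}$, it is equivalent to $\liminf_pP[S^p_{a,b}(1)=0]>0$ for all $a<b$ in $G$.

\begin{theorem}\label{main}
Assume {\rm(H1)--(H3)}. The following statements are equivalent.
\begin{description}
\item[\rm(i)] Condition {\rm(\ref{E})} holds.
\item[\rm(ii)] The processes $H^p$ are tight in $\D$.
\item[\rm(iii)] There is a continuous $(u,m)$-height process $H$, and
\[
\big(\gamma_p^{-1}h^p_{[n_pt]},\,t\ge0\big)\ \xrightarrow[p\to\infty]{\rm(d)}\ (H_t,\,t\ge0)
\]
in $\D$, jointly with the convergence of $(S^p,L^p)$ to $(S,L)$.
\end{description}
\end{theorem}

Tightness rests on the following estimate, which is valid in any environment.

\begin{lemma}\label{crossing}
Consider a forest cut at generation $K$. Let $j<k<l\le K$, and let $N,r$ be positive integers. With probability at least $1-2Nr\,q_{j,k}\,q_{k,l}$, we have
\[
\Lambda_{n'}(k)-\Lambda_n(k)\ge r
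\]
for all $n<n'$ such that $\Lambda_{n'}(j)\le N$, $\ h_n\wedge h_{n'}\le j$ and $h_n\vee h_{n'}\ge l$.
\end{lemma}

\begin{proof}
The descendants in generation $k$ of a vertex $(j,i)$ form a block of consecutive vertices. For each $i\le N$, mark the first $r$ and the last $r$ vertices of this block, or the whole block if it has fewer than $2r$ vertices. The expected number of marked vertices is at most $2Nrq_{j,k}$. The marks are independent of the offspring numbers in generations $k,k+1,\dots$. So, with the stated probability, no marked vertex has descendants in generation $l$. We work on this event.

Suppose that $h_n\le j$ and $h_{n'}\ge l$. Let $\mathsf x$ and $\mathsf y$ be the ancestors of $\mathsf v_{n'}$ in generations $j$ and $k$. Then $\mathsf x=(j,i)$ with $i\le N$, and $\mathsf y$ is unmarked. The vertices visited after $\mathsf x$ and up to time $n'$ are strict descendants of $\mathsf x$, whereas $\mathsf v_n$ is not. Thus $\mathsf x$ is visited at time $n$ or later. The first $r$ vertices of its block are visited after $\mathsf x$ and before $\mathsf y$, hence between times $n$ and $n'$.

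If $h_n\ge l$ and $h_{n'}\le j$, let $\mathsf x$ and $\mathsf y$ be the ancestors of $\mathsf v_n$ instead. The last $r$ vertices of the block of $\mathsf x$ lie to the right of $\mathsf y$, so they are visited after time $n$. They are visited before time $n'$, because $\mathsf v_{n'}$ is not a strict descendant of $\mathsf x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (i). Fix $T>0$ and $a<c<b$ in $G$. Let $\Gamma^p_\delta$ be the event that there exist $t<t'\le T$ with $t'-t\le\delta$, $\ H^p_t\wedge H^p_{t'}\le a$ and $H^p_t\vee H^p_{t'}\ge b$. We apply Lemma \ref{crossing} to the generations $k_p(a)$, $k_p(c)$, $k_p(b)$, with $N=[xw^p_a]$ and $r=\lceil\eps w^p_c\rceil$. For large $p$ this gives
\[
P[\Gamma^p_\delta]\le P[L^p_T(a)>x]+4x\eps\,v^p_{a,c}\,v^p_{c,b}
+P\Big[\sup_{t\le T}\big(L^p_{t+\delta}(c)-L^p_t(c)\big)\ge\eps\Big].
\]
Let $p\to\infty$, then $\delta\to0$, then $\eps\to0$ and finally $x\to\infty$. By (\ref{E}) and Lemma \ref{levels}, we get $\lim_{\delta\to0}\limsup_pP[\Gamma^p_\delta]=0$.

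Given $\eta>0$, choose finitely many points of $G$ that divide $[0,A]$ into intervals of length less than $\eta$. If $|H^p_t-H^p_{t'}|>3\eta$, two of these points lie between $H^p_t$ and $H^p_{t'}$. Therefore
\[
\lim_{\delta\to0}\limsup_{p\to\infty}P\Big[\sup_{t,t'\le T,\ |t-t'|\le\delta}|H^p_t-H^p_{t'}|>3\eta\Big]=0.
\]
So the processes $H^p$ are tight, with continuous limit points. If $(S,L,\cO,H)$ is a limit point of $(S^p,L^p,\cO^p,H^p)$, then $\cO=dt\,\delta_{H_t}(da)$. This identity determines the continuous process $H$ from $\cO$, and (iii) follows from Theorem \ref{local}.

Clearly (iii) implies (ii). Finally, suppose that $v^p_{a,b}\to\infty$ along a subsequence, for some $a<b$ in $G$. Among the first $[w^p_a]$ vertices of generation $k_p(a)$, let $N_p$ be the number of those with descendants in generation $k_p(b)$. This binomial variable tends to infinity in probability along the subsequence. Since $L_\infty(a)=\infty$, there is $T$ such that $P[L^p_T(a)>2]\ge1/2$ for large $p$. On this event, $H^p$ makes at least $N_p$ upcrossings of $[a,(a+b)/2]$ before time $T$. The number of such upcrossings is bounded on every compact subset of $\D$, so (ii) fails.
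\end{proof}

\subsection{Contour processes and conditioned trees}

Let $C^p$ be the contour process of the $p$-th forest, which gives the height of a particle travelling around the trees at unit speed, with the conventions of \cite[Section 0.2]{DLG}. Write $\tau_x=\tau^0_x$.

\begin{corollary}\label{contour}
Assume {\rm(\ref{E})}. Then $\big(H^p,(\gamma_p^{-1}C^p_{2n_pt})_{t\ge0},\tau^p\big)$ converges in distribution in $\D\times\D\times\D$ to $(H,H,\tau)$, and $\tau$ is a subordinator.

Let $\Pi$ be its L\'evy measure, let $z>0$ satisfy $\Pi(\{z\})=0<\Pi((z,\infty))$, and let $(t_1,t_2)$ be the first gap of $\tau$ longer than $z$. Then the rescaled height process of a single cut tree, conditioned to have more than $zn_p$ vertices and extended by zero, converges in distribution to $(H_{(t_1+t)\wedge t_2},t\ge0)$.
\end{corollary}

\begin{proof}
For any sequence of finite trees, \cite[Section 2.4]{DLG} gives a function $f:\R_+\to\Z_+$ such that, for every integer $N\geq1$,
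\[
\sup_{t\le N}|C_t-h_{f(t)}|\le1+\max_{n\le N}|h_{n+1}-h_n|,\qquad
\sup_{t\le N}|f(t)-t/2|\le1+\tfrac12\max_{n\le N}h_n.
\]
As $H$ is continuous and $\gamma_p/n_p\to0$, the convergence of the contour processes follows from Theorem \ref{main}.

Fix $x\geq0$. At both the first and the last time at which $L(0)$ equals $x$, (L2) shows that $L(b)$ equals $S_{0,b}(x)$ a.s., for each $b\in G\setminus\{0\}$. By (L3) these two times coincide a.s. Since $\tau^p_x+1/n_p=\inf\{t:L^p_t(0)>x\}$, it follows that $\tau^p_x$ converges to $\tau_x$, jointly with $H^p$ and jointly for finitely many values of $x$. As $\tau^p$ is a rescaled random walk, $\tau$ is a subordinator and the convergence holds in $\D$.

Consequently, the endpoints of the first gap of $\tau^p$ longer than $z$ converge to $t_1$ and $t_2$, jointly with $H^p$. This gap is the time interval spent in the first tree with more than $zn_p$ vertices, and that tree has the conditioned law.
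\end{proof}

\subsection{Removing the cut}

The depth-first exploration also makes sense for the uncut forest, although it never leaves the first infinite tree if there is one. We denote its rescaled height process by $H^{p,\infty}$.

\begin{corollary}\label{uncut}
Suppose that {\rm(H1)--(H3)} and {\rm(\ref{E})} hold for every $A$, with the sets $G\cap[0,A)$ for a fixed $G\subset\R_+$. Suppose also that $v_{0,c}\to0$ as $c\to\infty$ in $G$. Then $H^{p,\infty}$ converges in distribution in $\D$ to a continuous process whose law depends only on $(u,m)$.
\end{corollary}

\begin{proof}
Let $0<c<b<A$ with $c,b\in G$. By (\ref{E}), the quantity $u^p_{c,b}(\infty)=-w^p_c\log(1-v^p_{c,b}/w^p_c)$ is bounded by a constant $R$ for large $p$. Hence
\[
\limsup_pv^p_{0,A}\le\limsup_pu^p_{0,c}\big(u^p_{c,b}(\infty)\big)\le u_{0,c}(R)\le v_{0,c}.
\]
Write $H^{p,A}$ and $\tau^{p,A}$ for the objects attached to the cut at level $A\ge1$. If none of the first $[xw^p_0]$ trees reaches generation $k_p(A)$, then $H^{p,A}$ and $H^{p,\infty}$ agree up to time $\tau^{p,A}_x\ge\tau^{p,1}_x$. So they differ on $[0,T]$ with probability at most $xv^p_{0,A}+P[\tau^{p,1}_x\le T]$. By (\ref{taularge}),
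\[
\lim_{A\to\infty}\limsup_{p\to\infty}P\big[H^{p,A}\text{ and }H^{p,\infty}\text{ differ on }[0,T]\big]=0.
\]
Together with Theorem \ref{main}, this shows that the laws of $H^{p,\infty}$ form a Cauchy sequence for the Prokhorov distance. Their limit is the limit as $A\to\infty$ of the laws of the $(u,m)$-height processes on $[0,A]$. It is carried by the closed set of continuous paths.
\end{proof}

\begin{remark}
The hypotheses of \cite[Theorem 2.3.1]{DLG} imply those of Corollary \ref{uncut}, with $w_p(k)=p$ and $n_p=p\gamma_p$. So the convergence in that theorem is a special case of the corollary. We do rely on \cite{DLG} to identify the limit with the $\psi$-height process, in Lemma \ref{homog} below.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{A criterion in terms of generating functions}

For an offspring distribution $\mu$ with generating function $g$ and mean $e^\theta\in(0,\infty)$, set
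\begin{equation}\label{chi}
\chi(q)=1-\frac{1-g(1-q)}{e^\theta q}=e^{-\theta}\sum_{j\ge1}\mu((j,\infty))\big(1-(1-q)^j\big),\qquad0<q\le1,
\end{equation}
and put $\chi(0)=0$ and $\chi(q)=\chi(1)$ for $q>1$. This function is concave and nondecreasing, with values in $[0,1)$. In this section all means are finite. We write $g_{p,k}$, $\theta_{p,k}$, $\chi_{p,k}$ for the quantities attached to $\mu_{p,k}$, and we take
\[
W^p_a=\sum_{k<k_p(a)}\theta_{p,k},\qquad w^p_a=p\exp(W^p_a),\qquad n_p=p\gamma_p.
\]
We also fix a critical branching mechanism
\[
\psi(\lambda)=\beta\lambda^2+\int_{(0,\infty)}(e^{-\lambda r}-1+\lambda r)\,\pi(dr),\qquad\beta\geq0,\quad\int(r\wedge r^2)\,\pi(dr)<\infty,
\]
and put $\wt\psi(\lambda)=\psi(\lambda)/\lambda$, with $\wt\psi(0)=0$.

\begin{proposition}\label{criterion}
Suppose that $W^p\to W$ in $\D$ and that, for all $a,\lambda>0$,
\begin{equation}\label{sumchi}
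\sum_{k<k_p(a)}\chi_{p,k}(\lambda/p)\longrightarrow a\,\wt\psi(\lambda).
\end{equation}
Then {\rm(H1)--(H3)} hold for every $A$, with $G=[0,A)$ and $m(da)=e^{W_a}da$. The function $a\mapsto u_{a,b}(\lambda)$ is the unique nonnegative solution of
\begin{equation}\label{ode}
u_{a,b}(\lambda)+\int_a^be^{W_c}\,\psi\big(e^{-W_c}u_{c,b}(\lambda)\big)\,dc=\lambda.
\end{equation}
\end{proposition}

\begin{proof}
Assumption (H1) follows from dominated convergence. Assumption (H3) follows from Doob's inequality, since $Y^p$ is a nonnegative martingale with mean one.

Let $b_p\to b<A$ and $l=k_p(b_p)$. For $k\le l$, set
\[
x_k=w_p(k)\Big(1-g_{p,k}\circ\dots\circ g_{p,l-1}\big(e^{-\lambda/w_p(l)}\big)\Big).
\]
Then $x_l\le\lambda$, $\ x_l\to\lambda$ as $p\to\infty$, and by (\ref{chi}),
\begin{equation}\label{recursion}
x_k=x_{k+1}\Big(1-\chi_{p,k}\big(x_{k+1}/w_p(k+1)\big)\Big).
\end{equation}
Let $R$ bound all the functions $\exp(-W^p)$ on $[0,A]$. Then $0\le x_{k+1}-x_k\le\lambda\chi_{p,k}(R\lambda/p)$. By (\ref{sumchi}), every subsequence has a further subsequence along which $c\mapsto x_{k_p(c)\wedge l}$ converges uniformly on $[0,A]$ to a Lipschitz function $x(\cdot)$ with $x(b)=\lambda$.

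Let $c\in(0,b)$ be a continuity point of $W$. If $p$ is large and $k/\gamma_p$ is close to $c$, then $px_{k+1}/w_p(k+1)$ is close to $e^{-W_c}x(c)$. From (\ref{recursion}), (\ref{sumchi}) and the monotonicity of $\chi_{p,k}$, we get $x'(c)=x(c)\wt\psi(e^{-W_c}x(c))$. Thus $x(\cdot)$ solves (\ref{ode}). As $\psi$ is locally Lipschitz and $\psi(0)=0$, the solution is unique and takes values in $(0,\lambda]$.

It follows that $E[\exp(-\lambda Y^p_{b_p})]=(1-x_0/p)^p\to e^{-x(0)}$, which gives (H2). Finally, $u^p_{a,b_p}(\lambda)=-w^p_a\log(1-x_{k_p(a)}/w^p_a)\to x(a)$ for $a<b$.
\end{proof}

\begin{lemma}\label{homog}
Let $u$ and $m$ be as in Proposition \ref{criterion}, with $W=0$ and $\int^\infty d\lambda/\psi(\lambda)<\infty$. Then $v_{0,c}\to0$ as $c\to\infty$, and the limit in Corollary \ref{uncut} is the $\psi$-height process.
\end{lemma}

\begin{proof}
The first assertion holds because $\int_{v_{0,c}}^\infty d\lambda/\psi(\lambda)=c$. Since the limit depends only on $(u,m)$, it is enough to prove the second one for a single sequence of environments.

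Choose increasing integers $\gamma_p>\psi'(p)$, and take the constant critical environment with generating function $g_p(s)=s+\psi(p(1-s))/(p\gamma_p)$. Here $\chi_{p,k}(q)=\wt\psi(pq)/\gamma_p$ for $q\le1$, so (\ref{sumchi}) holds. The numbers $x_k=pq^p_{k,l}$ satisfy $x_{k+1}-x_k=\psi(x_{k+1})/\gamma_p$. Hence $\int_{x_k}^\infty d\lambda/\psi(\lambda)\ge(l-k)/\gamma_p$, which gives (\ref{E}) and (\ref{E0}). Finally, $(e^{\lambda/p}g_p(e^{-\lambda/p}))^{p\gamma_p}\to e^{\psi(\lambda)}$. So the rescaled random walks with steps $\xi-1$ converge to the L\'evy process with exponent $\psi$, and by \cite[Theorem 2.1.1]{DLG} this is equivalent to the convergence of $Y^p$ in $\D$. Both Corollary \ref{uncut} and \cite[Theorem 2.3.1]{DLG} apply to this sequence.
\end{proof}

\subsection{The quadratic case}

When $\psi(\lambda)=\beta\lambda^2$ with $\beta>0$, the solution of (\ref{ode}) is
\begin{equation}\label{quad}
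u_{a,b}(\lambda)=\frac{\lambda}{1+\lambda(s(b)-s(a))},
\end{equation}
where $s(a)=\beta\int_0^ae^{-W_c}dc$.

\begin{proposition}\label{diffusion}
Assume {\rm(H1)--(H3)}, and suppose that {\rm(\ref{quad})} holds for some continuous strictly increasing function $s$ on $[0,A]$. Then the $(u,m)$-height process is the diffusion on $[0,A]$ with generator $\frac{d}{dm}\frac{d}{ds}$, started from $0$ and reflected at both ends.
\end{proposition}

\begin{proof}
This diffusion is obtained from doubly reflected Brownian motion by a change of scale and time. We use the classical properties of its local times and excursions \cite[Chapters VI, XI, XII]{RY}; see also \cite{AHS} for the Brownian local time flow.

Its local times $L$ with respect to $m$ are jointly continuous, so (L1) and (L3) hold. Put $S_{a,b}(x)=L_{\tau^a_x}(b)$, where $\tau^a$ is the right-continuous inverse of $L(a)$. Then (L2) holds by monotonicity. By the strong Markov property and the second Ray--Knight theorem, $S_{a,b}$ is a subordinator with exponent (\ref{quad}).

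For $a<b\le c<c'$, the process $S_{a,b}$ is determined by the path up to the hitting time of $c$ and the point process of excursions below $c$. The process $S_{c,c'}$ is determined by the point process of excursions above $c$. This gives the required independence. Then (\ref{compo}) follows from (L2) at time $\tau^a_x$, since $S_{b,c}$ is a.s.\ continuous at $S_{a,b}(x)$. So $(S,L)$ is a system of local times, and we conclude by the uniqueness in Theorem \ref{local}.
\end{proof}

The hypotheses of the next corollary are implied by conditions (I)--(III) of \cite{CKM}. The convergence of the height process is proved there, jointly with that of the {\L}ukasiewicz path, under two further conditions (IV) and (V).

\begin{corollary}\label{ckm}
Let $(\mu_k)$ be an environment with means equal to $1$ and finite variances $\sigma_k^2$. Suppose that, for all $0\le a<b$ and $\eps>0$, as $p\to\infty$,
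\[
\frac1p\sum_{k<p}\sigma_k^2\to\sigma^2\in(0,\infty),\qquad
\frac1p\sum_{k<bp}\ \sum_{j>\eps p}j^2\mu_k(j)\to0,\qquad
\liminf\frac1p\sum_{ap\le k<bp}\mu_k(0)>0.
\]
If $h$ is the height process of the uncut forest, then $(p^{-1}h_{[p^2t]},t\ge0)$ converges in distribution to $\frac2\sigma|B|$, where $B$ is a standard Brownian motion.
\end{corollary}

\begin{proof}
Take $\gamma_p=p$ and $q=\lambda/p$. From (\ref{chi}) and the bounds $jq(1-jq)\le1-(1-q)^j\le jq$, we get
\[
(1-\eps\lambda)\frac q2\sum_{j\le\eps p}j(j-1)\mu_k(j)\le\chi_k(q)\le\frac q2\,\sigma_k^2.
\]
So (\ref{sumchi}) holds with $\psi(\lambda)=\sigma^2\lambda^2/2$. By concavity, $\chi_k(y)\ge y\chi_k(1)=y\mu_k(0)$ for $y\le1$. Since $q_{k,l}=q_{k+1,l}(1-\chi_k(q_{k+1,l}))$, this gives $1/q_{k,l}\ge1/q_{k+1,l}+\mu_k(0)$, and (\ref{E}) follows by summing over $k$. We now apply Corollary \ref{uncut} and Lemma \ref{homog}. For this mechanism, the $\psi$-height process is distributed as $\frac2\sigma|B|$.
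\end{proof}

\subsection{L\'evy environments}

We now suppose that, for each $p$, the distributions $\mu_{p,k}$, $k\ge0$, are random and i.i.d. We write $\mathbf P$ and $\mathbf E$ for the law of the environment and its expectation, and set $\bar\chi_p=\mathbf E[\chi_{p,0}]$. Consider the following assumptions.

\begin{description}
\item[(R1)] The random walks $W^p$ converge in distribution in $\D$ to a L\'evy process $W$.
\item[(R2)] For every $\lambda>0$, $\ \sum_{k<\gamma_p}\chi_{p,k}(\lambda/p)\to\wt\psi(\lambda)$ in probability.
\item[(R3)] $\displaystyle\lim_{r\to\infty}\limsup_{p\to\infty}\frac1{\gamma_p}\int_{r/p}^1\frac{dq}{q\,\bar\chi_p(q)}=0$.
\end{description}

Condition (R3) is a uniform version of $\int^\infty d\lambda/\psi(\lambda)<\infty$. For constant environments, a condition of this type was used by Broutin, Duquesne and Wang \cite{BDW} to verify (\ref{E0}). Here it is required only on average.

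\begin{theorem}\label{random}
Assume {\rm(R1)--(R3)} and fix $A>0$. Let $m(da)=e^{W_a}da$ and let $u$ be given by {\rm(\ref{ode})}. For almost every $W$, there is a continuous $(u,m)$-height process, whose law we denote by $Q_W$. If $Q^p$ is the conditional law of $H^p$ on $\D$ given the environment, then $(W^p,Q^p)$ converges in distribution to $(W,Q_W)$.

If $W=0$, or if $\liminf_{a\to\infty}W_a=-\infty$ a.s., the same holds for the uncut forests, with the limit given by Corollary \ref{uncut}.
\end{theorem}

\begin{lemma}\label{grey}
Under {\rm(R1)} and {\rm(R3)}, the random variables $v^p_{a,b}$ are tight for all $0\le a<b$.
\end{lemma}

\begin{proof}
Let $l=k_p(b)$, and extend the i.i.d.\ sequence $(\chi_{p,k})$ to negative indices. Divide the indices $l-1,l-2,\dots$ into successive blocks, the $j$-th block ending as soon as the sum of $\chi_{p,k}(e^{-j})$ over the block reaches $1$. This sum is then at most $2$. By Wald's identity, the $j$-th block has mean length at most $2/\bar\chi_p(e^{-j})$. Take $N=[\log(p/r)]-1$. As $\bar\chi_p$ is nondecreasing, the total length $\ell_N$ of the first $N$ blocks satisfies
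\[
\mathbf E[\ell_N]\le2\int_{r/p}^1\frac{dq}{q\,\bar\chi_p(q)}.
\]

Now work on the event $\{\sup_{c\le b}W^p_c\le R\}$, and set $y_k=e^{-R}p^{-1}w_p(k)\,q^p_{k,l}$ for $0\le k\le l$. Then $y_k\le q^p_{k,l}\le1$ and, as in (\ref{recursion}),
\begin{equation}\label{decay}
y_k=y_{k+1}\big(1-\chi_{p,k}(q^p_{k+1,l})\big)\le y_{k+1}\exp\big(-\chi_{p,k}(y_{k+1})\big).
\end{equation}
We claim that $y_k\le e^{-j}$ at the last index $k$ of the $j$-th block, provided that $k\ge0$. Indeed, $y_k$ can only decrease when $k$ decreases. If it stayed above $e^{-j}$ throughout the block, (\ref{decay}) would show that it is divided by at least $e$ across the block. The claim follows by induction on $j$.

Since $e^{-N}\le e^2r/p$, we get $v^p_{a,b}\le e^{R+2}r$ as soon as $\ell_N\le l-k_p(a)$. Therefore
\[
\mathbf P\big[v^p_{a,b}>e^{R+2}r\big]\le\mathbf P\Big[\sup_{c\le b}W^p_c>R\Big]+\frac{2}{k_p(b)-k_p(a)}\int_{r/p}^1\frac{dq}{q\,\bar\chi_p(q)},
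\]
and we conclude by (R1) and (R3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{random}]
The summands in (R2) are i.i.d., so taking Laplace transforms shows that (\ref{sumchi}) holds in probability for all $a,\lambda$. Consider the countable family formed by $W^p$, the sums in (\ref{sumchi}) for rational $a,\lambda$, and the variables $v^p_{a,b}$ for rational $a<b$. By Lemma \ref{grey}, every subsequence has a further subsequence along which this family converges in distribution. By Skorokhod's representation and the transfer theorem \cite[Theorem 6.10]{Ka}, we may realize the environments on one probability space so that it converges almost surely.

By monotonicity, (\ref{sumchi}) then holds a.s.\ for all $a,\lambda$, and Proposition \ref{criterion} applies. The identity in (\ref{decay}) shows that $v^p_{a,b}$ is nondecreasing in $a$, and it is clearly nonincreasing in $b$. So (\ref{E}) holds a.s. Theorem \ref{main} now shows that $Q^p\to Q_W$ a.s.

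A diagonal argument based on Proposition \ref{criterion} and Theorem \ref{local} shows that the law of $\cO$ depends continuously on $W$. Hence $Q_W$ is a measurable function of $W$, and the law of $(W,Q_W)$ does not depend on the subsequence. This proves the first part.

For the second part we apply Corollary \ref{uncut} in the same way, and we need to check that $v_{0,c}\to0$ a.s. This quantity is nonincreasing in $c$, and $v_{0,1}<\infty$ a.s.\ by Theorem \ref{continuity}. If $W=0$, it follows that $\int^\infty d\lambda/\psi(\lambda)<\infty$, and Lemma \ref{homog} applies. Otherwise let $\rho=\inf\{a:W_a\le-R\}$, which is finite. By (\ref{ode}), $v_{0,\rho+1}\le v_{\rho,\rho+1}$. By (\ref{ode}) and the strong Markov property of $W$, the variable $e^{-W_\rho}v_{\rho,\rho+1}$ has the law of $v_{0,1}$. Letting $R\to\infty$, we get $\inf_cv_{0,c}=0$ a.s.
\end{proof}

\begin{remarks}
(a) Every L\'evy process $W$ occurs with every stable mechanism $\psi(\lambda)=\lambda^\alpha$, $1<\alpha\le2$. Let $\Xi\ge0$ have mean one, and suppose that $\chi_*(x)=1-x^{-1}E[1-e^{-x\Xi}]$ is regularly varying at $0$ with index $\alpha-1$. Take $\gamma_p\sim1/\chi_*(1/p)$ and i.i.d.\ variables $\theta_{p,k}$ satisfying (R1). Let $\mu_{p,k}$ be the mixed Poisson law with parameter $e^{\theta_{p,k}}\Xi$, the mixture being over $\Xi$. Then $\chi_{p,k}(q)=\chi_*(e^{\theta_{p,k}}q)$ for $q\le1$. Both $\max_{k<\gamma_p}|\theta_{p,k}|$ and the number of $k<\gamma_p$ with $|\theta_{p,k}|>\eps$ are tight, which gives (R2). For large $p$ we have $\bar\chi_p(q)\ge\frac12\chi_*(q/2)$, which gives (R3) by Karamata's theorem.

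(b) If $\psi(\lambda)=\beta\lambda^2$, Proposition \ref{diffusion} identifies $Q_W$ as the law of the reflected diffusion with generator $\beta^{-1}e^{-W_a}\frac d{da}\big(e^{W_a}\frac d{da}\big)$. When $W$ is a Brownian motion, this is Brox's diffusion. For geometric offspring distributions the contour process is a random walk in random environment, and the convergence of such walks to Brox's diffusion is due to Seignourel \cite{Se}.
\end{remarks}

\subsection{The stable case}

We end with an environment whose law does not depend on $p$. When the environment is deterministic, condition (\ref{small}) below is automatic and we recover the stable invariance principle of \cite[Theorem 2.3.2]{DLG}.

\begin{corollary}\label{stable}
Let $(\mu_k)$ be i.i.d.\ random offspring distributions with mean one a.s. Suppose that $\bar\mu=\mathbf E[\mu_0]$ is in the domain of attraction of a stable law of index $\alpha\in(1,2]$. Let $\bar\chi=\mathbf E[\chi_0]$ and $\gamma_p=\lceil1/\bar\chi(1/p)\rceil$. If $\alpha<2$, suppose also that
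\begin{equation}\label{small}
\mathbf E[\chi_0(q)^2]=o(\bar\chi(q))\qquad\text{as }q\to0.
\end{equation}
Let $h$ be the height process of the uncut forest. Then the conditional law of $(\gamma_p^{-1}h_{[p\gamma_pt]},t\ge0)$ given the environment converges in probability to the law of the $\psi$-height process, where $\psi(\lambda)=\lambda^\alpha$.
\end{corollary}

Condition (\ref{small}) says that no single generation has a macroscopic effect. It holds, for instance, if $\mu_0((j,\infty))\le C\,\bar\mu((j,\infty))$ for all $j$, with an integrable random variable $C$. Indeed, (\ref{chi}) then gives $\chi_0^2\le C\bar\chi\,(1\wedge C\bar\chi)$.

\begin{proof}
Here $W^p=0$, and $\bar\chi$ is the function (\ref{chi}) attached to $\bar\mu$. The assumption on $\bar\mu$ means that $\bar\chi$ is regularly varying at $0$ with index $\alpha-1$. By Karamata's theorem,
\[
\frac1{\gamma_p}\int_{r/p}^1\frac{dq}{q\,\bar\chi(q)}\longrightarrow\frac{r^{1-\alpha}}{\alpha-1},
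\]
so (R3) holds.

Let us check that (\ref{small}) is automatic when $\alpha=2$. Let $\eps\in(0,1)$ and $R=2/\eps$. As $\chi_0$ is concave and bounded by $1$,
\[
R\chi_0(q)-\chi_0(Rq)\ge1_{\{\chi_0(q)>\eps\}}.
\]
The mean of the left side is $o(\bar\chi(q))$, by regular variation with index $1$. Hence $\mathbf E[\chi_0(q)^2]\le\eps\bar\chi(q)+o(\bar\chi(q))$, and $\eps$ is arbitrary.

In all cases, the mean of the sum in (R2) tends to $\lambda^{\alpha-1}$, and its variance tends to $0$ by (\ref{small}). So (R2) holds, and the result follows from Theorem \ref{random} and Lemma \ref{homog}.
\end{proof}

\end{document}
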